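\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\title{Sums of noncommuting linear transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\LL_1,\ldots,\LL_k$ be irreducible and coprime integer $d\times d$
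matrices, not all singular. For $d=2$, we determine the optimal leading
coefficient in the lower bound for $|\LL_1A+\cdots+\LL_kA|$, with no
commutativity assumption. It is the joint $1$-radius $\varrho$ of the
matrices $\adj(\LL_i)\LL_j$, and
\[
 |\LL_1A+\cdots+\LL_kA|\ge\varrho|A|-O\bigl(|A|^{1/2+\eps}\bigr)
\]
for all finite $A\subseteq\Z^2$. In every dimension, we prove a bound
with error $O(|A|^{1-1/d+\eps})$ and a coefficient defined by trace
norms. This coefficient exceeds the one in Bukh's conjecture unless the
matrices are, in suitable coordinates, multiples of orthogonal matrices.
Both results rest on new volume inequalities for compact sets.
\end{abstract}
\maketitle

\section{Introduction}

Given $d\times d$ matrices $\LL_1,\ldots,\LL_k$ and a set
$A\subseteq\R^d$, write
\[
 S(A)=\LL_1A+\cdots+\LL_kA
 =\{\LL_1a_1+\cdots+\LL_ka_k:a_1,\ldots,a_k\in A\}.
\]
We denote Lebesgue measure by $\vol$, the operator norm by $\|\cdot\|$,
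and the trace norm, which is the sum of the singular values, by
$\|\cdot\|_1$. The adjugate of $\LL$ is $\adj(\LL)$, and
$q\cdot A=\{qa:a\in A\}$.

For integer matrices, the basic problem is to find the \emph{optimal
coefficient}, that is, the largest $h$ such that
$|S(A)|\ge h|A|-o(|A|)$ for finite sets $A\subseteq\Z^d$.
When $d=1$ and the integers $\LL_i$ are coprime, Bukh \cite{Bukh} showed
that it equals $\sum_i|\LL_i|$. The error term in this case was reduced
to a constant by Balog and Shakan \cite{BS} and Shakan \cite{Shakan}.

For general $d$, Conlon and Lim \cite{CL} introduced two conditions.
The matrices are \emph{irreducible} if no subspaces $U,V\subseteq\Q^d$
with $0<\dim U=\dim V<d$ satisfy $\LL_iU\subseteq V$ for all $i$.
They are \emph{coprime} if $|\det P\det Q|\ge1$ for all
$P,Q\in\mathrm{GL}_d(\Q)$ that make every $P\LL_iQ$ integral.
Correcting a conjecture of Bukh, they conjectured that under these
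conditions the optimal coefficient is at least the Brunn--Minkowski value
\[
 c=\Bigl(\sum_{i=1}^k|\det\LL_i|^{1/d}\Bigr)^d.
\]
They proved this for $k=2$, and Lopez Bruch, Jing and Mudgal \cite{LBJM}
proved further cases. Yan obtained the best possible error term, first
for $k=2$ in \cite{Yan2} and then for all $k$.

\begin{theorem}\cite[Theorem 1.1]{Yank}\label{thm:Yan}
If $\LL_1,\ldots,\LL_k$ are irreducible and coprime, then
$|S(A)|\ge c|A|-O(|A|^{1-1/d})$ for all finite nonempty $A\subseteq\Z^d$.
\end{theorem}

However, $c$ need not be the optimal coefficient. Extending work of
Krachun and Petrov \cite{KP}, Conlon and Lim
\cite[Theorem 1.7]{Algebraic} found the optimal coefficient for
\emph{pre-commuting} families, those for which the matrices $P\LL_i$
commute for some $P\in\mathrm{GL}_d(\Q)$. Their proof begins by
symmetrizing compact sets along common eigenspaces, and a general family
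has no such eigenspaces.

Our first result gives the optimal coefficient in the plane without any
commutativity. For $d=2$, let
\begin{equation}\label{eq:rho}
 \Sigma_m=\sum_{i_1,j_1,\ldots,i_m,j_m}
 \bigl\|\adj(\LL_{i_1})\LL_{j_1}\cdots\adj(\LL_{i_m})\LL_{j_m}\bigr\|,
 \qquad \varrho=\lim_{m\to\infty}\Sigma_m^{1/m}.
\end{equation}
By submultiplicativity, the limit exists and $\Sigma_m\ge\varrho^m$.
Up to normalization, $\varrho$ is the joint $1$-radius of the $k^2$
matrices $\adj(\LL_i)\LL_j$; see \cite{Protasov}.

\begin{theorem}\label{thm:plane}
Let $\LL_1,\ldots,\LL_k$ be irreducible and coprime integer $2\times2$
matrices with $\det\LL_1\ne0$. Then the optimal coefficient is $\varrho$.
Moreover, for every $\eps>0$ and all finite nonempty $A\subseteq\Z^2$,
\[
 |S(A)|\ge\varrho|A|-O\bigl(|A|^{1/2+\eps}\bigr).
\]
\end{theorem}

For arbitrary $d$, let
\begin{equation}\label{eq:Theta}
 \Theta=\inf\Bigl\{\Bigl(\frac1d\sum_{i=1}^k\|P\LL_iQ\|_1\Bigr)^d:
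 P,Q\in\mathrm{GL}_d(\R),\ |\det P\det Q|=1\Bigr\}.
\end{equation}
The AM--GM inequality gives $\Theta\ge c$.

\begin{theorem}\label{thm:trace}
Let $\LL_1,\ldots,\LL_k$ be irreducible and coprime integer $d\times d$
matrices with $\det\LL_1\ne0$. For every $\eps>0$ and all finite
nonempty $A\subseteq\Z^d$,
\[
 |S(A)|\ge\Theta|A|-O\bigl(|A|^{1-1/d+\eps}\bigr).
\]
The optimal coefficient lies between $\Theta$ and $d^{d/2}\Theta$.
It equals $c$ if and only if there are $P,Q\in\mathrm{GL}_d(\R)$ such that
every $P\LL_iQ$ is a scalar multiple of an orthogonal matrix.
\end{theorem}

The implied constants depend on $\eps$ and the matrices. In both theorems
we may take $\eps=0$ when
\begin{equation}\label{eq:unimodular}
 |\det\LL_1|=1\qquad\text{and}\qquad\LL_2\Z^d+\cdots+\LL_k\Z^d=\Z^d,
\end{equation}
for instance when two of the matrices are unimodular. The exponent
$1-1/d$ cannot be lowered in general; see Remark~\ref{rem:hexagon} and
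\cite[Section 1]{Yank}.

The two coefficients come from the following continuous result.

\begin{theorem}\label{thm:volume}
Let $\LL_1,\ldots,\LL_k$ be arbitrary real $d\times d$ matrices. Then
$\vol S(K)\ge\Theta\vol K$ for all compact $K\subseteq\R^d$.
If $d=2$, then
\[
 \inf_K\frac{\vol S(K)}{\vol K}=\varrho,
\]
whether $K$ ranges over all compact sets of positive area or only over
centrally symmetric convex bodies.
\end{theorem}

In Section~\ref{sec:volume} we prove these volume inequalities in a
stronger form, for random sets. In Section~\ref{sec:comb} we use this
form to pass to finite sets. The randomness lets us modify the $k$
copies of $A$ independently, and this forces an extremal random set to
have small boundary.

\section{Volume estimates}\label{sec:volume}

Call a random tuple of sets $(K_1,\ldots,K_k)$ \emph{balanced} if it takes
finitely many values and the $K_i$ are identically distributed. They need
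not be independent. Call $h\ge0$ \emph{admissible} for real matrices
$\LL_1,\ldots,\LL_k$ if
\begin{equation}\label{eq:adm}
 \exp\E\log\vol\Bigl(\sum_i\LL_iK_i\Bigr)\ge h\exp\E\log\vol K_1
\end{equation}
for every balanced tuple of compact subsets of $\R^d$ of positive volume.

We begin with the plane. We parametrize the sum by a sum of gradient
maps, as Alesker, Dar and Milman \cite{ADM} did for convex bodies. The
choice of the source measure is suggested by the variational formula of
Donsker and Varadhan \cite{DV}.

We need two standard facts \cite{Mc95,Mc97}, in which $D^2$ is the
Alexandrov Hessian, defined almost everywhere. First, if $p$ is a positive
probability density on $\R^d$ and $K$ is compact with $\vol K>0$, there
is a convex function $\phi$ on $\R^d$ with $\nabla\phi\in K$ and
$\det D^2\phi=(\vol K)\,p$ almost everywhere. Second, if $\Psi$ is convex
and $\nabla\Psi$ lies almost everywhere in a compact set $K'$, then
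$\int\det D^2\Psi\le\vol K'$.

\begin{lemma}\label{lem:plane}
If $d=2$, then $\varrho$ is admissible.
\end{lemma}

\begin{proof}
Replace each $\LL_i$ by the two matrices $\LL_i+tI$ and $-tI$, both
applied to $K_i$. The new sum lies within $O(t)$ of the old one. The
adjugate is linear on $2\times2$ matrices, so by the triangle inequality
$\varrho$ does not decrease. Letting $t\to0$, we see that it is enough to
treat nonsingular matrices.

Put $T_{ij}=(\LL_j^{-1}\LL_i)^{\top}$ and
\[
 (\TT u)(z)=\sum_{i,j}|\det\LL_j|\,u(T_{ij}z).
\]
Let $u_0(z)=|z|$ and $u_m=\TT^mu_0$. Then $u_m(z)=\sum_G|G^\top z|$,
where $G$ runs over the products in \eqref{eq:rho}.

Fix $N\ge2$. Let $z_0$ be a standard Gaussian vector in $\R^2$. For
$0\le m<N$, given $z_m$, let $z_{m+1}=T_{ij}z_m$ with probability
\[
 |\det\LL_j|\,\frac{u_{N-m-1}(T_{ij}z_m)}{u_{N-m}(z_m)}.
\]
Each $z_m$ has a density $p_m$. Let $p=(p_0+\cdots+p_N)/(N+1)$, which is
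positive. For each value $K$ of $K_1$, let $\phi_K$ be the convex function
associated with $p$ and $K$, and put
\[
 M_K=D^2\phi_K,\qquad a_K(z)=z^\top M_K(z)z.
\]

Fix a value of the tuple. The gradient of
$\Psi(y)=\sum_i\phi_{K_i}(\LL_i^\top y)$ lies almost everywhere in
$\sum_i\LL_iK_i$, and
$D^2\Psi(y)=\sum_i\LL_iM_{K_i}(\LL_i^\top y)\LL_i^\top$.
For a positive definite $2\times2$ matrix $M$ and $y\ne0$, the quantity
\[
 \frac{\det M}{y^\top My}=\min\{x^\top Mx:\det(x,y)=1\}
\]
is superadditive in $M$. Hence
\[
 \det D^2\Psi(y)\ge\sum_ia_{K_i}(\LL_i^\top y)
 \sum_j(\det\LL_j)^2\,\frac{(\vol K_j)\,p(\LL_j^\top y)}{a_{K_j}(\LL_j^\top y)}.
\]
Integrating, with the substitution $z=\LL_j^\top y$, gives
\[
 \vol\Bigl(\sum_i\LL_iK_i\Bigr)\ge
 \sum_{i,j}|\det\LL_j|\int(\vol K_j)\frac{a_{K_i}(T_{ij}z)}{a_{K_j}(z)}\,p(z)\,dz.
\]
Now take the geometric mean over the values of the tuple, and put
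$a(z)=\exp\E\log a_{K_1}(z)$. Since the tuple is balanced, H\"older's
inequality shows that \eqref{eq:adm} holds with $h$ replaced by
\[
 I_N=\int\frac{\TT a}{a}\,p\,dz.
\]
It remains to prove that $\liminf_{N\to\infty}I_N\ge\varrho$. Below,
expectations refer to $z_0,\ldots,z_N$, and implied constants do not
depend on $N$.

The convex function $\phi_K$ has Lipschitz constant at most
$\max_{x\in K}|x|$, so $\int_{|z|\le t}\tr M_K\ll t$ for all $t>0$.
With $\ell(z)=1+\log^2|z|$, summation over dyadic annuli gives
$\int\tr M_K/(|z|\ell)\ll1$. We also have $a_K\le|z|^2\tr M_K$ and
$\det M_K/a_K\le\tr M_K/|z|^2$. Since $\min_Ka_K\le a\le\max_Ka_K$,
\[
 \int\frac{a}{|z|^3\ell}\,dz\ll1,\qquad
 \int\frac{|z|}{a\ell}\,p\,dz\ll1.
\]
The first bound gives $\E a(z_0)\ll1$, and $\E a(z_m)<\infty$ for every
$m$. We have $p_m\le(N+1)p$ and $\log|z_m|=\log|z_0|+O(N)$. Thus the
second bound and Jensen's inequality give
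\[
 \E\log^+\frac{|z_m|}{a(z_m)}
 \le\log\Bigl(1+\E\frac{|z_m|}{a(z_m)\ell(z_m)}\Bigr)+\E\log\ell(z_m)\ll\log N.
\]
In particular, each $\log a(z_m)$ is integrable.

By the choice of the transition probabilities,
\[
 (\TT a)(z_m)=u_{N-m}(z_m)\,
 \E\Bigl(\frac{a(z_{m+1})}{u_{N-m-1}(z_{m+1})}\Bigm|z_m\Bigr).
\]
Apply Jensen's inequality and sum over $m$. The sum telescopes, and
\begin{align*}
 \sum_{m=0}^{N-1}\E\log\frac{(\TT a)(z_m)}{a(z_m)}
 &\ge\E\log\frac{u_N(z_0)}{a(z_0)}-\E\log\frac{|z_N|}{a(z_N)}\\
 &\ge\E\log u_N(z_0)-O(\log N).
\end{align*}
There are unit vectors $v_G$ with
$u_N(z)\ge\sum_G\|G\|\,|\langle v_G,z\rangle|$. By concavity of the
logarithm, $\E\log u_N(z_0)\ge\log\Sigma_N-O(1)$. A last application of
Jensen's inequality yields
\[
 I_N\ge\frac{N}{N+1}\,\Sigma_N^{1/N}\,e^{-O(\log N/N)},
\]
and the right side tends to $\varrho$.
\end{proof}

The next proof adapts Lehec's stochastic proof \cite{Lehec} of the
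Brascamp--Lieb and Barthe inequalities. The normalization
\eqref{eq:ds} is a trace norm analogue of the operator scaling of Gurvits
\cite{Gurvits}. Let $\gamma$ be the standard Gaussian measure and $B$ a
standard Brownian motion in $\R^d$. The formula of Bou\'e and Dupuis
\cite{BD} states that, for bounded Borel $g$,
\begin{equation}\label{eq:BD}
 -\log\int e^{-g}\,d\gamma
 =\inf_u\E\Bigl(g\Bigl(B_1+\int_0^1u_t\,dt\Bigr)+\frac12\int_0^1|u_t|^2dt\Bigr),
\end{equation}
where $u$ ranges over the square integrable processes that are
progressively measurable with respect to $B$.

\begin{lemma}\label{lem:trace}
Write $\LL_i=C_iU_i$, with $C_i$ positive semidefinite and $U_i$
orthogonal. If
\begin{equation}\label{eq:ds}
 \sum_iC_i=\sum_iU_i^\top C_iU_i=I,
\end{equation}
then $1$ is admissible. For arbitrary real matrices, $\Theta$ is admissible.
\end{lemma}

\begin{proof}
Assume \eqref{eq:ds}, and fix a balanced tuple and $M>0$. For each value
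$K$ of $K_1$, apply \eqref{eq:BD} to $M1_{K^c}$. We obtain a process
$u^K=u^K(B)$ such that
\begin{equation}\label{eq:drift}
 M\pi_K+\frac12\E\int_0^1|u_t^K|^2dt\le-\log\gamma(K)+\frac1M,
\end{equation}
where $\pi_K$ is the probability that $B_1+\int_0^1u_t^Kdt\notin K$.

Fix a value of the tuple and let $Z=\sum_i\LL_iK_i$. Each $U_i^\top B$ is
a Brownian motion. Put $u^i=u^{K_i}(U_i^\top B)$ and
$v=\sum_i\LL_iu^i$. Since $\sum_i\LL_iU_i^\top=I$,
\[
 B_1+\int_0^1v_t\,dt=\sum_i\LL_i\Bigl(U_i^\top B_1+\int_0^1u_t^i\,dt\Bigr).
\]
This point lies outside $Z$ with probability at most $\sum_i\pi_{K_i}$.
Expanding $\sum_i\langle C_i(U_iu^i-v),U_iu^i-v\rangle\ge0$ gives
$|v|^2\le\sum_i\langle U_i^\top C_iU_iu^i,u^i\rangle$.
By \eqref{eq:BD},
\[
 -\log\int e^{-(M/k)1_{Z^c}}d\gamma
 \le\sum_i\Bigl(\frac Mk\pi_{K_i}
 +\frac12\E\int_0^1\langle U_i^\top C_iU_iu_t^{K_i},u_t^{K_i}\rangle\,dt\Bigr).
\]
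Average over the tuple, use \eqref{eq:ds} and \eqref{eq:drift}, and let
$M\to\infty$. This gives $\E\log\gamma(Z)\ge\E\log\gamma(K_1)$.
Applying this to $(tK_1,\ldots,tK_k)$ and letting $t\to0$ proves the first
assertion.

For the second, adjoin the $d^2$ matrices $tE_{ab}$, where the $E_{ab}$
are the matrix units, and apply each of them to $K_1$. This does not
decrease $\Theta$, and it moves the sum by $O(t)$. Since
$\sum_{a,b}\|PE_{ab}Q\|_1\ge\|P\|\|Q\|$, the infimum in \eqref{eq:Theta}
is now positive and attained. Letting $t\to0$ at the end, and changing
coordinates, we may therefore assume that it is positive and attained at
$P=Q=I$.

For a symmetric matrix $H$ of trace zero and real $s$, the
Cauchy--Schwarz inequality gives
\[
 \sum_i\tr C_i\le\sum_i\|e^{sH}\LL_i\|_1
 \le\frac12\sum_i\bigl(\tr(e^{2sH}C_i)+\tr C_i\bigr).
\]
Differentiating at $s=0$, we find that $\tr(H\sum_iC_i)=0$. Hence
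$\sum_iC_i=\Theta^{1/d}I$. The same argument for the transposes gives
$\sum_iU_i^\top C_iU_i=\Theta^{1/d}I$. Now apply the first assertion to
the matrices $\Theta^{-1/d}\LL_i$.
\end{proof}

We next show that congruence conditions cannot lower an admissible
coefficient. The entropy inequality \eqref{eq:entropy} below is closely
related to \cite[Lemma 2.1]{Yank}. We prove it by an argument of
Harder--Narasimhan type.

\begin{lemma}\label{lem:finite}
Let $\LL_1,\ldots,\LL_k$ be coprime integer matrices, and let $h>0$ be
admissible.
\begin{enumerate}
\item Let $q\ge1$ and $G=(\Z/q\Z)^d$. Then \eqref{eq:adm} holds for
balanced tuples of compact subsets of $G\times\R^d$ of positive measure,
where $\vol$ is the product of counting measure and Lebesgue measure.
\item There is a finite set $F\subseteq\Z^d$ with $0\in F$, depending only
on the matrices, such that
\begin{equation}\label{eq:thick}
 \E\Bigl|\sum_i\LL_iA_i+q\cdot S(F)\Bigr|\ge h\exp\E\log|A_1|
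\end{equation}
for all $q\ge1$ and all balanced tuples of finite nonempty subsets of $\Z^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a subgroup of $G$. Take $Q$ and $P^{-1}$ to be basis matrices
of the preimages in $\Z^d$ of $U$ and $\sum_i\LL_iU$. Every $P\LL_iQ$ is
integral, so coprimeness gives
\begin{equation}\label{eq:subgroups}
 \Bigl|\sum_i\LL_iU\Bigr|\ge|U|.
\end{equation}

Let $\mathbf K=(K_1,\ldots,K_k)$ be balanced, and write $K_i(x)$ for the
fibre of $K_i$ over $x\in G$. Given $\mathbf K$, choose
$x_1,\ldots,x_k\in G$ independently, with $x_i=x$ having probability
$\vol K_i(x)/\vol K_i$. Let $y=\sum_i\LL_ix_i$. Writing $\HH$ for Shannon
entropy, we claim that
\begin{equation}\label{eq:entropy}
 \HH(y\mid\mathbf K)\ge\HH(x_1\mid\mathbf K).
\end{equation}
For subgroups $U,V$ of $G$, put
\[
 \sigma(U)=\HH(x_i\mid x_i+U,\mathbf K),\qquad
 \tau(V)=\HH(y\mid y+V,\mathbf K).
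\]
The function $\sigma$ does not depend on $i$, and submodularity of entropy
gives $\sigma(U)+\sigma(U')\le\sigma(U\cap U')+\sigma(U+U')$. If
$V\subseteq V'$, then conditioning on all $x_j$ with $j\ne i$ gives
\[
 \tau(V')-\tau(V)=\HH(y+V\mid y+V',\mathbf K)
 \ge\sigma(\LL_i^{-1}V')-\sigma(\LL_i^{-1}V),
\]
where $\LL_i^{-1}$ denotes the preimage.

For $\lambda>0$, let $V=V_\lambda$ maximize $\tau(V)-\lambda\log|V|$, and
let $U=U_\lambda$ be a smallest maximizer of $\sigma(U)-\lambda\log|U|$.
Fix $i$, and put $U'=U\cap\LL_i^{-1}V$ and $V'=V+\LL_iU$. Then
$U/U'\cong V'/V$ and $\LL_i^{-1}V'=U+\LL_i^{-1}V$. Hence
\[
 \sigma(U)-\sigma(U')\le\sigma(\LL_i^{-1}V')-\sigma(\LL_i^{-1}V)
 \le\tau(V')-\tau(V)\le\lambda\log|U/U'|.
\]
Thus $U'$ is also a maximizer, so $U'=U$ and $\LL_iU\subseteq V$. By
\eqref{eq:subgroups}, $|V_\lambda|\ge|U_\lambda|$. The function
$\max_U(\sigma(U)-\lambda\log|U|)$ is piecewise linear in $\lambda$, with
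slope $-\log|U_\lambda|$. It equals $\sigma(G)$ at $\lambda=0$ and
vanishes for large $\lambda$. The same applies to $\tau$, so
\[
 \sigma(G)=\int_0^\infty\log|U_\lambda|\,d\lambda
 \le\int_0^\infty\log|V_\lambda|\,d\lambda=\tau(G).
\]
This is \eqref{eq:entropy}.

The fibre of $\sum_i\LL_iK_i$ over $y$ contains $\sum_i\LL_iK_i(x_i)$.
By Jensen's inequality and the choice of $x_1$,
\begin{align*}
 \E\log\vol\Bigl(\sum_i\LL_iK_i\Bigr)
 &\ge\HH(y\mid\mathbf K)+\E\log\vol\Bigl(\sum_i\LL_iK_i(x_i)\Bigr),\\
 \E\log\vol K_1&=\HH(x_1\mid\mathbf K)+\E\log\vol K_1(x_1).
\end{align*}
The tuple $(K_i(x_i))_i$ is balanced, and (1) follows.

Coprimeness gives $\sum_i\LL_i\Z^d=\Z^d$. We can therefore choose a finite
set $F\ni0$ with $S([0,1]^d)\subseteq S(F)+[0,1]^d$. For finite
$A\subseteq\Z^d$, the set
\[
 K[A]=\{(a\bmod q,\ a/q+x):a\in A,\ x\in[0,1]^d\}
\]
has measure $|A|$. Moreover,
$\sum_i\LL_iK[A_i]\subseteq K[\sum_i\LL_iA_i+q\cdot S(F)]$.
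Thus (2) follows from (1) and the AM--GM inequality.
\end{proof}

\section{Combinatorial estimates}\label{sec:comb}

In this section, the integer matrices $\LL_1,\ldots,\LL_k$ are coprime,
$h>0$ is admissible, and
\begin{equation}\label{eq:standing}
 \Delta=|\det\LL_1|\ne0,\qquad\LL_2\Q^d+\cdots+\LL_k\Q^d=\Q^d.
\end{equation}
Implied constants depend only on the matrices and $h$ unless we say
otherwise. For finite $X\subseteq\Z^d$ and $v\in\Z^d$, let
\[
 \partial_vX=|X\setminus(X+v)|,\qquad X_v^+=X\cup(X+v),\qquad X_v^-=X\cap(X+v).
\]
Then $|X_v^\pm|=|X|\pm\partial_vX$, and $\partial_vX$ is even and
subadditive in $v$. Since
$2\partial_wX=\sum_x|1_X(x)-1_X(x-w)|$, we also have
\begin{equation}\label{eq:submodular}
 \partial_wX_v^++\partial_wX_v^-\le2\partial_wX,\qquad
 |\partial_wX_v^\pm-\partial_wX|\le\partial_vX.
\end{equation}

We first show that a dense set with $|S(A)|\le h|A|$ is almost invariant
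under many translations. Local densities were used in this subject by
Krachun and Petrov \cite{KP}, and profinite limits by Yan \cite{Yank}.

\begin{lemma}\label{lem:smooth}
Let $R_n\to\infty$, and let $A_n\subseteq[-R_n,R_n]^d\cap\Z^d$ satisfy
$|S(A_n)|\le h|A_n|$. After passing to a subsequence, the following holds.
For every $\delta>0$, there are an integer $q\ge1$ and $\theta>0$ such that
$\partial_vA_n\le\delta R_n^d$ for all large $n$ and all $v\in q\Z^d$ with
$\|v\|_\infty\le\theta R_n$.
\end{lemma}

\begin{proof}
Let $\widehat\Z$ be the profinite completion of $\Z$. Let $\mu$ be the
product of Haar probability measure and Lebesgue measure on
$\Omega=\widehat\Z^d\times\R^d$. Applying Lemma~\ref{lem:finite}(1) with
$q=j!$ and letting $j\to\infty$, we obtain
\begin{equation}\label{eq:adelic}
 \mu(S(K))\ge h\mu(K)\qquad\text{for compact }K\subseteq\Omega.
\end{equation}
Put $\iota_n(a)=(a,a/R_n)$ for $a\in\Z^d$. The counting measure on
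$\iota_n(\Z^d)$, divided by $R_n^d$, tends vaguely to $\mu$. Along a
subsequence, the corresponding measures on $\iota_n(A_n)$ and
$\iota_n(S(A_n))$ therefore tend to $f\mu$ and $g\mu$. Here
$f,g:\Omega\to[0,1]$ have compact support, and $\int g\le h\int f$. We
shall prove that $f$ takes only the values $0$ and $1$ almost everywhere.

Let $N_{j,C}=j!\,\widehat\Z^d\times[-C/j,C/j]^d$. Translation is continuous
in $L^1(\mu)$. Hence there is a sequence of integers $j\to\infty$ along
which, for almost every $z$ and every $C$,
\[
 \frac1{\mu(N_{j,C})}\int_{N_{j,C}}
 \bigl(|f(z+u)-f(z)|+|g(z+u)-g(z)|\bigr)\,d\mu(u)\longrightarrow0.
\]
Call such points $z$ typical. Let $\alpha>0$, and suppose that
$z_1,\ldots,z_k$ and $y=\sum_i\LL_iz_i$ are typical, with
$f(z_i)\ge\alpha$ for all $i$. We claim that
\begin{equation}\label{eq:gain}
 g(y)\ge f(z_1)+c_\alpha f(z_1)(1-f(z_1)),
\end{equation}
where $0<c_\alpha\le1$ depends only on $\alpha$ and the matrices.

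In proving this, $o(1)$ refers to letting first $n\to\infty$ and then
$j\to\infty$. Put $s=R_n/(j\cdot j!)$ and
$W(t)=j!\cdot(\Z^d\cap[-ts,ts]^d)$. Choose $a_i\in A_n$ with
$\iota_n(a_i)\in z_i+N_{j,1}$. Fix $t,C>0$ and a nonsingular integer matrix
$M$. By typicality, uniformly for $u\in W(C)$, the set $A_n-a_i$ has
density $f(z_i)+o(1)$ in $u+MW(t)$, and $S(A_n)-\sum_i\LL_ia_i$ has density
$g(y)+o(1)$ there. Let
\begin{gather*}
 X=A_n-a_1,\qquad
 Y=\Bigl\{x\in\Z^d:\LL_1x+\sum_i\LL_ia_i\in S(A_n)\Bigr\},\\
 V=\Bigl\{\LL_1^{-1}\sum_{i\ge2}\LL_iv_i:
 v_i\in(A_n-a_i)\cap(\Delta\cdot W(1))\Bigr\}.
\end{gather*}
Then $X+V\subseteq Y$ and $V\subseteq W(C_0)$ for a constant $C_0$. By
\eqref{eq:standing}, each element of $V$ arises from $O(s^{d(k-2)})$
tuples $(v_i)$. Thus $|V|\gg\alpha^{k-1}s^d$.

For $u\in W(C)$ and $v\in V$, the sets $X+u+v\subseteq Y+u$ have densities
$f(z_1)+o(1)$ and $g(y)+o(1)$ in $W(1)$. Hence $\xi=g(y)-f(z_1)\ge0$.
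Also, for $v,v'\in V$, the symmetric difference of $X+u+v$ and $X+u+v'$ has
density at most $2\xi+o(1)$ in $W(1)$.

Choose an integer $N$ large in terms of $\alpha$. For $w\in W(1/N)$, the
sets $V,V+w,\ldots,V+Nw$ lie in $W(C_0+1)$, so two of them meet. Thus
$N!\,w$ is a sum of at most $N!$ elements of $V-V$. It follows that the
symmetric difference of $X$ and $X+N!\,w$ has density at most
$2N!\,\xi+o(1)$ in $W(1)$. On the other hand, for each $x\in W(1)$, the
proportion of $w\in W(1/N)$ with $x-N!\,w\in X$ is $f(z_1)+o(1)$. The
average of this density over $w$ is therefore $2f(z_1)(1-f(z_1))+o(1)$.
This proves \eqref{eq:gain} with $c_\alpha=1/N!$.

Fix $\alpha$. Let $\psi(t)=t$ for $t<\alpha$ and
$\psi(t)=t+c_\alpha t(1-t)$ for $t\ge\alpha$. If the $z_i$ and $y$ are
typical and all $f(z_i)$ are positive, then \eqref{eq:gain}, used also for
smaller values of $\alpha$, gives $g(y)\ge\min_i\psi(f(z_i))$. Apply
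\eqref{eq:adelic} to compact sets of typical points of $\{\psi(f)>t\}$.
We obtain $\mu\{g>t\}\ge h\mu\{\psi(f)>t\}$ for all $t>0$. Hence
\[
 h\int\psi(f)\le\int g\le h\int f.
\]
As $\alpha$ is arbitrary, $f\in\{0,1\}$ almost everywhere.

Choose a continuous $\varphi:\Omega\to[0,1]$ of compact support with
$\int|f-\varphi|<\delta/3$. Then
\[
 R_n^{-d}\sum_{a\in\Z^d}|1_{A_n}(a)-\varphi(\iota_n(a))|
 \longrightarrow\int\bigl(f(1-\varphi)+(1-f)\varphi\bigr)=\int|f-\varphi|.
\]
The lemma follows from the uniform continuity of $\varphi$.
\end{proof}

For an integer matrix $\LL$ and finite $X,B\subseteq\Z^d$, we have
$\LL X_v^\pm+B\subseteq(\LL X+B)_{\LL v}^\pm$. Therefore
\begin{equation}\label{eq:one}
 |\LL X_v^\pm+B|\le|\LL X+B|\pm\partial_{\LL v}(\LL X+B).
\end{equation}
Thus a random choice of sign in one summand does not increase the expected
size of the sum. Independent choices in two summands give a gain. The next
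lemma is a randomized form of Dyson's $e$-transform.

\begin{lemma}\label{lem:two}
Let $\LL,\LL'$ be integer matrices, let $X,Y,B\subseteq\Z^d$ be finite,
and put $Z=\LL X+\LL'Y+B$. If $a,b\in\Z^d$ and $\LL a=\LL'b=w$, then the
mean of $|\LL X_a^\pm+\LL'Y_b^\pm+B|$ over the four choices of signs is at
most
\[
 |Z|-\tfrac14(2\partial_wZ-\partial_{2w}Z).
\]
\end{lemma}

\begin{proof}
The case $w=0$ follows from \eqref{eq:one}. Otherwise, split $Z$ into its
$N=\partial_wZ$ maximal progressions of difference $w$. Let $N_1$ be the
number of these that have one element, and let $N_2$ be the number of
$z\notin Z$ with $z-w,z+w\in Z$. Then $\partial_{2w}Z=2N-N_1-N_2$.

For two plus signs, the sum is $Z+\{0,w,2w\}$, of size $|Z|+2N-N_2$. For
two minus signs, it lies in $Z\cap(Z+w)\cap(Z+2w)$, of size $|Z|-2N+N_1$.
For opposite signs, it lies in $Z_w^-+\{0,w\}$, of size $|Z|-N_1$. The mean
of the four bounds is $|Z|-(N_1+N_2)/4$.
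\end{proof}

We now come to the main combinatorial step. We replace $A$ by a random set
that minimizes a penalized functional, in the spirit of the selection
principle of Cicalese and Leonardi \cite{CiLe}.

\begin{lemma}\label{lem:local}
Let $0<\eps<1$. There are $\delta,C>0$, depending only on $\eps$, $h$ and
the matrices, with the following property. Let $A\subseteq\Z^d$ be finite
and nonempty, and let $q,r$ be positive integers such that
$\partial_{qv}A\le\delta|A|$ for all $v\in\Z^d$ with $\|v\|_\infty\le r$.
Then
\[
 |S(A)|\ge(h-Cr^{-1+\eps})|A|.
\]
If \eqref{eq:unimodular} holds, the same is true for $\eps=0$.
\end{lemma}

\begin{proof}
Choose positive numbers $\kappa$, $1/T$, $\delta_1$, $\delta$ in this
order, with $T$ an integer, each sufficiently small in terms of $\eps$,
$h$, the matrices and the earlier choices. Put $\Lambda=\kappa/\delta$, so
that $\Lambda\ge8h$. By enlarging $C$, we may assume that $r$ is large in
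terms of all these quantities.

Let $n=|A|$. For finite $X\subseteq\Z^d$, put
\[
 m(X)=|X|/n,\qquad\beta_v(X)=\partial_vX/n,
\]
and let $\omega(X)$ be the mean of $\beta_{qv}(X)$ over
$v\in\Z^d\cap[-r,r]^d$. If $\|w\|_\infty\le r$, then for a proportion at
least $2^{-d}$ of these $v$ we also have $\|w-v\|_\infty\le r$. By
subadditivity, $\beta_{qw}(X)\le2^{d+1}\omega(X)$. Consequently,
\begin{equation}\label{eq:short}
 \beta_v(X)\ll\omega(X)\qquad(v\in q\Z^d,\ \|v\|_\infty\ll qr).
\end{equation}
We call these vectors $v$ short.

Choose $\eta>0$ with $\eta\diam A\le1/r$ and $\eta qr\le\kappa/n^2$. Let
$\mathcal X$ be the family of sets $X\subseteq\Z^d$ with
\[
 \tfrac12\le m(X)\le2,\qquad\omega(X)\le\delta_1,\qquad\eta\diam X\le1.
\]
It contains $A$. All our functionals are invariant under translation, so
we identify translates and regard $\mathcal X$ as finite. Define
\begin{gather*}
 W(X)=\Lambda(m(X)-1)^2+\Lambda(\omega(X)-\delta)_+^2+\eta\diam X,\\
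 P(X)=W(X)-hm(X),
\end{gather*}
where $t_+=\max(t,0)$. We shall use
\begin{equation}\label{eq:log}
 \exp\E\log t\ge1+\E\log t\ge\E\bigl(t-2(t-1)^2\bigr),
\end{equation}
valid for any finitely valued random variable $t\ge1/4$.

\smallskip
\emph{Step 1: a rough bound.} We show that every balanced tuple with
entries in $\mathcal X$ satisfies
\begin{equation}\label{eq:rough}
 \E\,m\Bigl(\sum_i\LL_iX_i\Bigr)+\E P(X_1)\ge\tfrac12\E W(X_1)-2\kappa\delta.
\end{equation}
For $X\in\mathcal X$, let $f$ be the mean of $1_{X+qv}$ over
$v\in\{0,\ldots,T-1\}^d$. With $s$ uniform in $(0,1)$ and $F$ as in
Lemma~\ref{lem:finite}, put
\[
 X^*=\{x:f(x)>s\},\qquad X'=\{x:x+q\cdot F\subseteq X^*\}.
\]
Fix $i$ and a finite set $B$. The probability that $y\in\LL_iX^*+B$ is the
largest value of $f(x)$ with $y-\LL_ix\in B$. This is at most the
proportion of $v$ with $y\in\LL_i(X+qv)+B$. Summing over $y$, we get
\begin{equation}\label{eq:levels}
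 \E|\LL_iX^*+B|\le|\LL_iX+B|.
\end{equation}
For a coordinate vector $e_l$, we have
$\sum_x|f(x)-f(x+qe_l)|\le2\partial_{Tqe_l}X/T$. By \eqref{eq:short},
\[
 \E\,m(X')=\frac1n\sum_x\min_{u\in F}f(x+qu)\ge m(X)-O(\omega(X)/T).
\]
Both $X$ and $X'$ lie between the intersection and the union of $O(T^d)$
short translates of $X$. Hence $|m(X')-m(X)|\ll T^d\omega(X)$, and in
particular $m(X')\ge1/4$.

Perform this construction independently for each $X_i$. The tuple $(X_i')$
is balanced, and
$\sum_i\LL_iX_i'+q\cdot S(F)\subseteq\sum_i\LL_iX_i^*$. Write $m,\omega$
for $m(X_1),\omega(X_1)$. By \eqref{eq:levels}, \eqref{eq:thick} and
\eqref{eq:log},
\begin{align*}
 \E\,m\Bigl(\sum_i\LL_iX_i\Bigr)
 &\ge h\,\E\bigl(m(X_1')-2(m(X_1')-1)^2\bigr)\\
 &\ge\E\bigl(hm-4h(m-1)^2-O(\omega/T+T^{2d}\omega^2)\bigr)\\
 &\ge\E\bigl(hm-4h(m-1)^2-\kappa\omega\bigr),
\end{align*}
by the choice of $T$ and $\delta_1$. Since
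$\kappa\omega\le\frac12\Lambda(\omega-\delta)_+^2+2\kappa\delta$, this
proves \eqref{eq:rough}.

\smallskip
\emph{Step 2: an extremal random set.} For a probability distribution
$\nu$ on $\mathcal X$, let $X_1,\ldots,X_k$ be independent with law $\nu$,
and put
\[
 Z=\sum_i\LL_iX_i,\qquad J(\nu)=\E\,m(Z)+\E P(X_1).
\]
Fix $\nu$ minimizing $J$. Comparison with the point mass at $A$ gives
\begin{equation}\label{eq:compare}
 J(\nu)\le|S(A)|/n-h+1/r.
\end{equation}
It is therefore enough to bound $J(\nu)$ from below, and we may assume that
$J(\nu)\le0$. Let $B_i=\sum_{j\ne i}\LL_jX_j$. The partial derivative of
the polynomial $J$ with respect to the mass at $X$ is
\[
 G(X)=\sum_i\E\,m(\LL_iX+B_i)+P(X).
\]
Thus each $X$ in the support of $\nu$ minimizes $G$ on $\mathcal X$, and
\[
 G(X)=\E G(X_1)=k\,\E\,m(Z)+\E P(X_1).
\]
Fix such an $X$, and replace a uniformly chosen entry of
$(X_1,\ldots,X_k)$ by $X$. The new tuple is balanced. For it, the left side
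of \eqref{eq:rough} equals
\[
 \frac1kG(X)+\frac{k-1}k\E P(X_1)=J(\nu)\le0.
\]
Hence $W(X)\le4k\kappa\delta=4k\Lambda\delta^2$, and so
\begin{equation}\label{eq:support}
 |m(X)-1|\ll\delta,\qquad\omega(X)\ll\delta,\qquad\eta\diam X\ll\delta.
\end{equation}

Let $v\ne0$ be short, and put $\beta=\beta_v(X)$. Then
$1/n\le\beta\ll\delta$. Passing from $X$ to $X_v^\pm$ changes $m$ by
$\pm\beta$, changes $\omega$ by at most $\beta$, and increases $\eta\diam$
by $O(\kappa\beta^2)$. In particular, $X_v^\pm\in\mathcal X$. By
\eqref{eq:submodular}, the two changes in $\omega$ have nonpositive sum.
Using \eqref{eq:support} and $(t+s)_+^2\le t_+^2+2t_+s+s^2$, we obtain
\begin{gather}
 P(X_v^\pm)\le P(X)\mp h\beta+O(\kappa\beta),\label{eq:first}\\
 P(X_v^+)+P(X_v^-)\le2P(X)+O(\Lambda\beta^2).\label{eq:second}
\end{gather}
Let
\[
 \gamma_v(X)=\sum_i\E\,\beta_{\LL_iv}(\LL_iX+B_i).
\]
By \eqref{eq:one} and \eqref{eq:first},
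\[
 0\le G(X_v^\pm)-G(X)\le\pm(\gamma_v(X)-h\beta)+O(\kappa\beta).
\]
Thus, for all $X$ in the support of $\nu$ and all short $v$,
\begin{equation}\label{eq:EL}
 \tfrac12h\beta_v(X)\le\gamma_v(X)\le2h\beta_v(X).
\end{equation}

\smallskip
\emph{Step 3: doubling a translation almost doubles the boundary.} Let
\[
 \mathcal E=\{\Delta^2\LL_1^{-1}\LL_je_l:2\le j\le k,\ 1\le l\le d\}
 \subseteq\Delta\Z^d.
\]
By \eqref{eq:standing}, the group generated by $\mathcal E$ contains
$D\Z^d$ for some integer $D\ge1$. Under \eqref{eq:unimodular}, we take
$D=1$. For every $e\in\mathcal E$ and every $i$, we can write
\begin{equation}\label{eq:ab}
 \LL_ie=\LL_1a=\LL_jb\qquad\text{with }j\ge2\text{ and }a,b\in\Z^d.
\end{equation}
For $i=1$ this follows from the definition of $\mathcal E$. For $i\ge2$,
take $j=i$, $b=e$ and $a=\LL_1^{-1}\LL_ie$.

For integers $1\le t\le2r$, consider the random variable
\[
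 \Gamma_t=\sum_{e\in\mathcal E}\gamma_{tqe}(X_1).
\]
By \eqref{eq:short}, \eqref{eq:support} and \eqref{eq:EL}, we always have
$\Gamma_t\ll\delta$. We claim that
\begin{equation}\label{eq:doubling}
 \E(2\Gamma_t-\Gamma_{2t})\ll\Lambda\,\E\Gamma_{t/D}^2
 \qquad(t\le r,\ D\mid t).
\end{equation}
Fix $e$ and $i$ with $\LL_ie\ne0$, choose $j,a,b$ as in \eqref{eq:ab}, and
put $w=tq\LL_ie$. Since $Da$ and $Db$ are integer combinations of
$\mathcal E$, subadditivity and \eqref{eq:EL} give
\[
 \beta_{tqa}(X_1)+\beta_{tqb}(X_1)\ll\Gamma_{t/D}.
\]
Let $\nu'$ be the law of $(X_1)_v^\pm$, where $v$ is $tqa$ or $tqb$, and
$v$ and the sign are chosen by independent fair coins. By
\eqref{eq:second}, passing from $\nu$ to $\nu'$ increases $\E P$ by
$O(\Lambda\E\Gamma_{t/D}^2)$.

By \eqref{eq:one}, the random modification of any one summand does not
increase the expected size of the sum, whatever the other summands are.
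With probability at least $1/4$, summand $1$ is modified using $tqa$ and
summand $j$ using $tqb$. In that case Lemma~\ref{lem:two} applies to these
two summands. Therefore
\[
 0\le J(\nu')-J(\nu)
 \le-\tfrac1{16}\E\bigl(2\beta_w(Z)-\beta_{2w}(Z)\bigr)
 +O(\Lambda\E\Gamma_{t/D}^2).
\]
Since $\E\Gamma_t=\sum_{e,i}\E\beta_{tq\LL_ie}(Z)$, summing over $e$ and
$i$ proves \eqref{eq:doubling}.

\smallskip
\emph{Step 4: the boundary is small.} Put $g(t)=\E\Gamma_t\le1$. By
\eqref{eq:doubling} and $\Gamma_t\ll\delta$, there is a constant
$C_1\ll1$ with
\[
 g(t)\le\tfrac12g(2t)+C_1\kappa g(t/D)\qquad(t\le r,\ D\mid t).
\]
Suppose that $\eps>0$. Let $s=1-\eps/2$ and $\theta=2C_1\kappa$. By the
choice of $\kappa$, we have $2^{s-1}+C_1\kappa\le1$ and
$\theta\le(2D)^{-2/\eps}$. Then
\[
 g(t)\le(t/r)^s+\theta^l\qquad(l\ge0,\ t\le2r,\ D^l\mid t).
\]
Indeed, this is trivial if $l=0$ or $t\ge r$. The remaining cases follow
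from the recurrence, by induction on $l$ and, for fixed $l$, downward
induction on $t$. Take $l=\lceil\log r/\log(1/\theta)\rceil$ and
$t_0=D^l\le Dr^{\eps/2}$. We obtain
\begin{equation}\label{eq:t0}
 g(t_0)\le C_2r^{-1+\eps},
\end{equation}
where $C_2$ depends only on $\eps$, $h$ and the matrices.

Suppose instead that $\eps=0$ and $D=1$. By subadditivity,
$\zeta_t=2\Gamma_t-\Gamma_{2t}\ge0$. By \eqref{eq:doubling}, for $t\le r$,
\[
 \E\Gamma_{2t}^2\ge4\E\Gamma_t^2-4\E(\Gamma_t\zeta_t)
 \ge(4-O(\kappa))\E\Gamma_t^2\ge3\E\Gamma_t^2.
\]
Let $2^u\le r<2^{u+1}$. Then $\E\Gamma_{2^l}^2\le3^{l-u}$ for $l\le u$, and
\[
 g(1)=2^{-u}g(2^u)+\sum_{l=0}^{u-1}2^{-l-1}\E\zeta_{2^l}
 \ll2^{-u}+\Lambda\sum_{l=0}^{u-1}2^{-l}3^{l-u}\ll\Lambda/r.
\]
So \eqref{eq:t0} holds in this case with $t_0=1$.

The vectors $\LL_1e$ with $e\in\mathcal E$ generate a group containing
$D\Delta\Z^d$. With $q'=D\Delta t_0q$, subadditivity gives
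\[
 \E\,m(Z+q'\cdot S(F))\le\E\,m(Z)+O(g(t_0)).
\]
By \eqref{eq:thick} and \eqref{eq:log}, the left side is at least
\[
 h\,\E\bigl(m(X_1)-2(m(X_1)-1)^2\bigr)\ge-\E P(X_1).
\]
Hence $J(\nu)\ge-O(g(t_0))$. Together with \eqref{eq:compare} and
\eqref{eq:t0}, this proves the lemma.
\end{proof}

\section{Proofs of Theorems~\ref{thm:plane}--\ref{thm:volume}}

We use the following modelling lemma of Yan.

\begin{lemma}\cite[Lemma 3.4]{Yank}\label{lem:box}
Let $\LL_1,\ldots,\LL_k$ be irreducible integer matrices such that
$\det\LL_1\ne0$ and $\LL_j\ne0$ for some $j\ge2$, and let $M\ge1$. For each
finite nonempty $A\subseteq\Z^d$ with $|S(A)|\le M|A|$, there are $R\ge1$
and $A'\subseteq[-R,R]^d\cap\Z^d$ with $|A'|=|A|$, $|S(A')|=|S(A)|$ and
$R^d\ll|A|$. The implied constant depends only on $M$ and the matrices.
\end{lemma}

\begin{lemma}\label{lem:transfer}
Let $\LL_1,\ldots,\LL_k$ be irreducible and coprime integer matrices with
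$\det\LL_1\ne0$, and let $h>0$ be admissible. For every $\eps>0$ and all
finite nonempty $A\subseteq\Z^d$,
\[
 |S(A)|\ge h|A|-O_\eps\bigl(|A|^{1-1/d+\eps}\bigr).
\]
Under \eqref{eq:unimodular}, this also holds for $\eps=0$.
\end{lemma}

\begin{proof}
Let $V=\sum_{j\ge2}\LL_j\Q^d$. Every $\LL_i$ maps $\LL_1^{-1}V$ into $V$,
so $V$ is $\{0\}$ or $\Q^d$. If $V=\{0\}$, then coprimeness gives
$|\det\LL_1|=1$. In this case $h\le1$ and $|S(A)|=|A|$. We may therefore
assume \eqref{eq:standing}, and also $\eps<1$.

If the assertion fails, there are sets $A_n$ with
\[
 \frac{h|A_n|-|S(A_n)|}{|A_n|^{1-1/d+\eps}}\longrightarrow\infty.
\]
Then $|A_n|\to\infty$. By Lemma~\ref{lem:box}, we may assume that
$A_n\subseteq[-R_n,R_n]^d$ with $R_n^d\asymp|A_n|$. By
Lemma~\ref{lem:smooth}, there are fixed $q$ and $\theta$ such that, along
a subsequence, the hypothesis of Lemma~\ref{lem:local} holds with
$r=\lfloor\theta R_n/q\rfloor$. Along this subsequence,
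$h|A_n|-|S(A_n)|=O(R_n^{-1+\eps}|A_n|)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
The lower bounds follow from Lemmas~\ref{lem:plane} and~\ref{lem:trace},
applied to the constant tuple $(K,\ldots,K)$. Let $d=2$ and
$\lambda>\varrho$. For a compact convex set $K=-K$, put
$\Phi K=\sum_{i,j}\adj(\LL_i)\LL_jK$. If $B$ is the unit disc, then
$\Phi^mB\subseteq\Sigma_mB$. Hence the Minkowski series
$K=\sum_{m\ge0}\lambda^{-m}\Phi^mB$ converges to a symmetric convex body,
and $\Phi K\subseteq\lambda K$.

Let $V$ denote mixed area. For symmetric compact convex sets,
$V(\LL K,K')=V(K,\adj(\LL)K')$. For nonsingular $\LL$ this is a change of
variables, and the general case follows by continuity. Therefore
\[
 \vol S(K)=\sum_{i,j}V(\LL_iK,\LL_jK)=V(K,\Phi K)\le\lambda\vol K.\qedhere
\]
\end{proof}

For integer matrices and a convex body $K$, we have
$S(\Z^d\cap NK)\subseteq\Z^d\cap NS(K)$. Letting $N\to\infty$, we see that
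\begin{equation}\label{eq:upper}
 \text{the optimal coefficient is at most }\vol S(K)/\vol K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The inequality follows from Lemmas~\ref{lem:plane} and~\ref{lem:transfer}.
By Theorem~\ref{thm:volume} and \eqref{eq:upper}, no larger coefficient is
possible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
The inequality follows from Lemmas~\ref{lem:trace} and~\ref{lem:transfer}.
Let $B$ be the unit ball and let $|\det P\det Q|=1$. By Urysohn's
inequality, with $u$ uniform on the unit sphere,
\[
 \Bigl(\frac{\vol S(QB)}{\vol QB}\Bigr)^{1/d}
 \le\sum_i\E|(P\LL_iQ)^\top u|\le d^{-1/2}\sum_i\|P\LL_iQ\|_1.
\]
By \eqref{eq:upper}, the optimal coefficient is at most $d^{d/2}\Theta$.
If every $P\LL_iQ$ is a multiple of an orthogonal matrix, then
$\vol S(QB)=c\vol QB$, so the optimal coefficient is $c$.

Conversely, suppose that it is $c$. Then $\Theta=c$. Take a minimizing
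sequence $(P_n,Q_n)$ in \eqref{eq:Theta} along which each $P_n\LL_iQ_n$
converges, say to $\LL_i'$. Then $|\det\LL_i'|=|\det\LL_i|$, and equality
in the AM--GM inequality shows that each $\LL_i'$ is a multiple of an
orthogonal matrix. Put
\[
 T_i=\LL_1^{-1}\LL_i,\qquad
 T_i'=(\LL_1')^{-1}\LL_i'=\lim_{n\to\infty}Q_n^{-1}T_iQ_n.
\]
The tuple $(T_i)$ acts irreducibly on $\Q^d$, and hence semisimply on
$\R^d$. The tuple $(T_i')$ acts semisimply because the orthogonal
complement of an invariant subspace is invariant. Every word has the same
trace in the two tuples. In characteristic zero, semisimple
representations with equal traces are isomorphic. Thus $Q^{-1}T_iQ=T_i'$
for some $Q\in\mathrm{GL}_d(\R)$ and all $i$, and we may take
$P=Q^{-1}\LL_1^{-1}$.
\end{proof}

\begin{remark}\label{rem:hexagon}
Consider the irreducible, coprime family
\[
 \begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
 \begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
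 \begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
 \begin{pmatrix}1&-1\\1&-1\end{pmatrix},
\]
for which $c=1$. The hexagon $K=\{(x,y):|x|,|y|,|x-y|\le1\}$ satisfies
$S(K)=3K$. Since $\adj(\LL_i)=\pm\LL_i$, we have $\Phi K=9K$, and so
$\varrho=9$. Condition \eqref{eq:unimodular} holds, and
Theorem~\ref{thm:plane} gives
\[
 |S(A)|\ge9|A|-O\bigl(|A|^{1/2}\bigr).
\]
For $A=\Z^2\cap NK$, we have $|A|=3N^2+3N+1$ and $|S(A)|\le9|A|-18N$.
Thus both the coefficient and the order of the error are best possible.
In coordinates where $K$ is regular, \eqref{eq:Theta} gives
$\Theta\le(1+\sqrt3)^2<9$. Hence $\Theta$ is not always the optimal
coefficient.
\end{remark}

\begin{remark}
Three questions are not answered here. We do not know a formula like
\eqref{eq:rho} for the optimal coefficient of a general family with
$d\ge3$. We have not removed $\eps$ when \eqref{eq:unimodular} fails.
Finally, Theorem~\ref{thm:volume} covers families in which every matrix is
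singular, but our passage to finite sets does not.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ADM} S. Alesker, S. Dar and V. Milman, A remarkable measure
preserving diffeomorphism between two convex bodies in $\R^n$,
\emph{Geom. Dedicata} 74 (1999), 201--212.
\bibitem{BS} A. Balog and G. Shakan, On the sum of dilations of a set,
\emph{Acta Arith.} 164 (2014), 153--162.
\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for
certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998),
1641--1659.
\bibitem{Bukh} B. Bukh, Sums of dilates, \emph{Combin. Probab. Comput.} 17
(2008), 627--639.
\bibitem{CiLe} M. Cicalese and G. P. Leonardi, A selection principle for
the sharp quantitative isoperimetric inequality, \emph{Arch. Ration. Mech.
Anal.} 206 (2012), 617--643.
\bibitem{CL} D. Conlon and J. Lim, Sums of linear transformations,
\emph{Trans. Amer. Math. Soc.}, doi:10.1090/tran/9433; arXiv:2203.09827.
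\bibitem{Algebraic} D. Conlon and J. Lim, Sums of algebraic dilates,
arXiv:2508.18586.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On a variational formula
for the principal eigenvalue for operators with maximum principle,
\emph{Proc. Nat. Acad. Sci. U.S.A.} 72 (1975), 780--783.
\bibitem{Gurvits} L. Gurvits, Classical complexity and quantum
entanglement, \emph{J. Comput. System Sci.} 69 (2004), 448--484.
\bibitem{KP} D. Krachun and F. Petrov, Tight lower bound on
$|A+\lambda A|$ for algebraic integer $\lambda$, arXiv:2311.09399.
\bibitem{Lehec} J. Lehec, Short probabilistic proof of the Brascamp--Lieb
and Barthe theorems, \emph{Canad. Math. Bull.} 57 (2014), 585--597.
\bibitem{LBJM} A. Lopez Bruch, Y. Jing and A. Mudgal, Brunn--Minkowski type
estimates for certain discrete sumsets, arXiv:2409.05638.
\bibitem{Mc95} R. J. McCann, Existence and uniqueness of monotone
measure-preserving maps, \emph{Duke Math. J.} 80 (1995), 309--323.
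\bibitem{Mc97} R. J. McCann, A convexity principle for interacting gases,
\emph{Adv. Math.} 128 (1997), 153--179.
\bibitem{Protasov} V. Yu. Protasov, The generalized joint spectral radius.
A geometric approach, \emph{Izv. Math.} 61 (1997), 995--1030.
\bibitem{Shakan} G. Shakan, Sum of many dilates, \emph{Combin. Probab.
Comput.} 25 (2016), 460--469.
\bibitem{Yan2} X.-H. Yan, Error terms for sums of two linear
transformations, arXiv:2610.39235.
\bibitem{Yank} X.-H. Yan, Sums of several linear transformations,
arXiv:2612.05519.
\end{thebibliography}
\end{document}
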